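# Predictability of system-spanning avalanches in the sandpile model

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** Simulations have found large events in the randomly driven Bak–Tang–Wiesenfeld sandpile to be only weakly predictable, with a skill that appears to vanish as the system grows. We prove that when large events are selected by how far they reach, prediction can instead become perfect. On an $L\times L$ square, the avalanches that reach a corner recur periodically as $L\to\infty$, with period asymptotic to $\pi L^2/(2\ln L)$. Using only the catalog, one can predict a fraction tending to one of the longest ruptures, with alarms that occupy a vanishing fraction of the time. In three dimensions the same holds, site by site, over almost the whole surface. Along the sides of the square, local quiescence beats random prediction by a margin independent of $L$.

## I. Introduction

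Slowly driven systems with threshold dynamics often organize themselves into states with avalanches of all sizes. The standard example is the sandpile of Bak, Tang, and Wiesenfeld (BTW) [1]. Its resemblance to seismicity has been used to argue that large earthquakes cannot be forecast, since a large event begins in the same way as a small one [2].

Pepke and Carlson [3] applied seismological prediction methods to catalogs from four models. They detected precursors in all four, but in the BTW model the gain over random prediction was small. They suggested the random drive and the conservation law as the reasons. Garber, Hallerberg, and Kantz [4] later found the predictability of BTW avalanches to be a finite size effect. Sapozhnikov, Shapoval, and Shnirman [5] concluded from simulations that prediction based on inactivity survives the thermodynamic limit in the Manna model, but not in the BTW model. Forecasts for the Manna model have since been improved using the full height configuration [6].

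The closest work to ours is that of Shah [7] on the directed sandpile. He showed that waiting times between outflow events in a local window retain partial skill in large systems, using simulations and a calculation that treats successive intervals as independent. We also monitor the local outflow.

In this paper we prove that predictability survives the thermodynamic limit in the original BTW model, and that for certain system-spanning events it becomes perfect. Thus a random drive and a conservation law do not rule out ideal prediction. Conservation is in fact the mechanism. A boundary site is loaded mainly by many distant grains, whose randomness averages out. The main task is to show that individual avalanches follow this averaged load.

We select large events by their spatial reach, whereas Refs. [3–5] impose a threshold on the number of topplings or toppled sites. Our theorems are therefore consistent with those simulations, and they do not settle the problem for that threshold.

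## II. The model

Let $\Lambda=\{1,\dots,L\}^d$, with $d=2$ or $3$, and $N=L^d$. The sites outside $\Lambda$ form a single sink, where all functions are set to zero. At each integer time $t$ a grain is added at a uniformly chosen site $x_t$, the epicenter. A site with at least $2d$ grains topples, or slips, sending one grain along each edge. This continues until all sites are stable. Let $\xi_t(z)$ be the number of times $z$ slips in event $t$, and let
$$A_t(z)=\xi_1(z)+\dots+\xi_t(z)$$
be the activity at $z$. We always work in the stationary state.

Write $\Delta f(z)=2df(z)-\sum_{y\sim z}f(y)$, $G=\Delta^{-1}$, and $g=G\mathbf 1$. For sites, $\|\cdot\|$ is the maximum norm. Positive constants $c,C$ do not depend on $L$.

We use three standard facts [8,9]. The stationary heights $\eta$ are uniform on the set $\mathcal R$ of recurrent configurations. This set contains one element of each class of $\mathbb Z^\Lambda/\Delta\mathbb Z^\Lambda$. A stable $\eta$ is recurrent if and only if it has no *forbidden set*, meaning a nonempty $F$ with $\eta(z)<\deg_F(z)$ for all $z\in F$. Here $\deg_F(z)$ counts the neighbors of $z$ in $F$.

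Following Gabrielov [10], we allow real loads. Add independent uniform $[0,1)$ variables to the heights, which does not affect the BTW dynamics. The result $\omega$ is uniform on $\mathcal R+[0,1)^\Lambda$, a fundamental domain for $\mathbb R^\Lambda/\Delta\mathbb Z^\Lambda$. For $v\in\mathbb R^\Lambda$, let $a^v\omega$ be the representative of $\omega+v$, and define the integer field
$$u^v=u^v(\omega)=Gv+G\omega-Ga^v\omega. \tag{1}$$
The translation $a^v$ preserves the uniform law. Hence, for integer $f$,
$$u^{v+w}(\omega)=u^v(\omega)+u^w(a^v\omega),\qquad Eu^v=Gv,\qquad u^{v+\Delta f}=u^v+f. \tag{2}$$
If $v\ge0$, then $u^v\ge0$ counts the topplings caused by adding $v$. Thus $u^v$ is nondecreasing in $v$. Also $A_t=u^n$, where $n$ is the batch of grains added in the first $t$ steps.

We consider a boundary site $b$ and a function $h$ in two geometries.

- *Corner:* $d=2$, $b=(1,1)$, and $h(y)=y_1y_2$.
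- *Flat wall:* $b_d=1$, the other coordinates of $b$ lie in $[\alpha L,(1-\alpha)L]$ for a fixed $\alpha>0$, and $h(y)=y_d$.

In both cases $h(b)=1$ and $\Delta h\ge0$, and $\Delta h$ is supported along the walls away from $b$. A single grain satisfies $\mathbf 1_x\le\Delta f$ with $f(y)=\min(y_d,x_d)$, so (2) gives $\xi_t\le h$. In particular $b$ slips at most once per event, and its mean recurrence time is
$$T=N/g(b).$$

We will compare the activity with the *clock* $V_z(\theta)=u^{\theta\Delta h}(z)$. It is nondecreasing, and
$$V_z(0)=0,\qquad V_z(\theta+1)=V_z(\theta)+h(z),\qquad EV_z(\theta)=\theta h(z). \tag{3}$$
So $V_b$ jumps once per period, at a uniformly distributed phase. This periodic response to a specially chosen boundary load is the harmonic dynamics of Lang and Shkolnikov [11]. We will show that the ordinary random drive reproduces it near $b$.

## III. The prediction algorithm

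As in Refs. [3,12], an algorithm declares times of increased probability, or TIPs. Its success curve plots the fraction of target events that occur during TIPs against the fraction of time occupied by TIPs. Random prediction gives the diagonal, and ideal prediction gives the point $(0,1)$.

We use two rules, each of which needs only the past slip times of one site. The *quiescence rule* turns a TIP on when the site has slipped at most $y$ times in the preceding $s$ steps. The *recurrence rule* has an integer parameter $k\ge1$ and a width $\epsilon\le1/2$. Whenever $z$ slips at time $s$, it schedules a TIP at $z$ for the times $t$ with
$$|t-s-kT|\le\epsilon T.$$
These TIPs are announced at least $(k-\epsilon)T$ steps in advance.

The target events may be a very small fraction of all slips at $z$, so we need to control misses conditionally on the epicenter. Let $\nu$ be a distribution of epicenters, and let $q_i$ be the sum of the first $i$ grains of an independent sequence drawn from $\nu$. Let $m_+$ and $m_-$ be the grains added in the last
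$$t_+=\lfloor(k+\epsilon)T\rfloor\quad\text{and}\quad t_-=\lceil(k-\epsilon)T\rceil-1$$
steps up to time $0$. These grains are independent of the state $\omega$ at time $0$, because every $a^v$ preserves the uniform law.

**Lemma 1.** *Suppose that $\epsilon T\ge2$ and that $\theta=I\,G\nu(z)/h(z)$ lies in $[\epsilon/4,\epsilon/2]$ for an integer $I$. Let $\Gamma$ be the event that*
$$u^{q_I}(z)=V_z(\theta),\qquad u^{q_I-m_+}(z)=V_z(\theta-t_+/T),\qquad u^{-m_-}(z)=V_z(-t_-/T).$$
*Draw the next epicenter from $\nu$. Given that $z$ slips, the recurrence rule misses the event with probability at most $4h(z)P(\Gamma^c)/\epsilon$.*

*Proof.* Evaluate all fields at $z$. For $0\le i<I$, let $B_i$ be the event that
$$u^{q_{i+1}}>u^{q_i}\quad\text{and}\quad u^{q_i-m_+}=u^{q_i-m_-}.$$
The number of slips in the last $t_\pm$ steps is $-u^{-m_\pm}$. Thus $B_0$ is the event that $z$ slips without a TIP. By (2) and invariance, all the $B_i$ have the same probability.

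Suppose that $\Gamma$ holds and $u^{q_{i+1}}>u^{q_i}$. Then $V(\theta)\ge1$, and monotonicity gives
$$u^{q_i-m_+}\le V(-k)=-kh,\qquad u^{q_i-m_-}\ge V(\theta-k)\ge1-kh.$$
So no $B_i$ occurs on $\Gamma$. In any case, at most $u^{q_I}$ of them occur. The variables $u^{q_I}$ and $V(\theta)$ have equal means and agree on $\Gamma$, so
$$I\,P(B_0)\le E[u^{q_I};\Gamma^c]=E[V(\theta);\Gamma^c]\le hP(\Gamma^c).$$
Finally, since $\xi\le h$, the probability that $z$ slips is at least $G\nu/h=\theta/I$. ∎

## IV. Results

We begin with the corner. Put $\delta=\ln\ln L/\ln L$.

**Theorem 1.** *In the corner geometry, $T\sim\pi L^2/(2\ln L)$. Fix $K$. For large $L$ and $\|z\|\le K$,*
$$P\big[A_t(z)\ne V_z(t/T)\big]\le C_K(1+t/T)\,\delta. \tag{4}$$
*For $\delta\le\epsilon\le1/2$, the TIPs of the recurrence rule at $z$ occupy at most a fraction $C_K\epsilon$ of the time. For every $x$ with $\|x\|\ge\ln^4L$,*
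$$P\big[\text{no TIP at }z\text{ at time }t\ \big|\ x_t=x,\ \xi_t(z)\ge1\big]\le C_K\,k\delta/\epsilon. \tag{5}$$

In particular, the slip times of the corner, in units of $T$, converge in law to a uniformly shifted copy of the integers.

Theorem 1 also applies to the form of prediction used in Ref. [3], with a size threshold and a single alarm for the whole system. Define the rupture length as the greatest lattice distance from the epicenter to a site that slips. Its maximum is $2L-2$.

**Corollary.** *Fix $K\ge1$, and call an event large if its rupture length is at least $2L-1-K$. If $k\delta\to0$, there is a system-wide alarm, based on the catalog and announced at least $kT/2$ steps ahead, for which the fraction of large events missed and the fraction of time under alarm are both $O(\sqrt{k\delta})$.*

*Proof.* Apply the recurrence rule with $\epsilon=\sqrt{k\delta}$ in the four $K\times K$ corner blocks, and raise the alarm when any of these sites has a TIP. A large event starts at a site $x$ in one block. It is large precisely when some site in a subset of the opposite block, determined by $x$, slips. Sum (5) over these at most $K^2$ sites. ∎

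The lead time can thus be anything of order $o(L^2/\ln\ln L)$. For comparison, the entire pile forgets its state in $O(L^2\ln L)$ steps [13].

In three dimensions no corner is needed.

**Theorem 2.** *Let $d=3$, and fix $\alpha,k,\epsilon$. As $L\to\infty$, uniformly in the flat wall site $b$ and in $t\le kT$,*
$$P\big[A_t(b)\ne V_b(t/T)\big]\to0.$$
*The recurrence rule predicts a fraction $1-o(1)$ of the slips at $b$, with TIPs occupying at most a fraction $2\epsilon+o(1)$ of the time. If $\alpha$ and $\epsilon$ tend to zero slowly enough, then all but a vanishing fraction of the sand leaving the pile does so within TIPs. These fill a vanishing fraction of the space–time volume of the surface.*

**Theorem 3.** *Let $d=2$. For each $\alpha$ there is $\kappa>0$ with the following property. For all large $L$ and every flat wall site $b$, some quiescence rule predicts a fraction of the slips at $b$ that exceeds its fraction of alarm time by at least $\kappa$.*

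The events in Theorems 2 and 3 are of system size. By (7) below, at most a fraction $C_\alpha r/L$ of the slips at $b$ have their epicenter within distance $r$.

For the proofs, we surround $b$ by a box and a shell,
$$D=\{y\in\Lambda:\|y-b\|<R\},\qquad \Sigma=\{y\in\Lambda:\|y-b\|=R\}.$$
Here $2\le R\le\alpha L/2$, with $\alpha=1/2$ for the corner, so that $\Delta h=0$ on $D$. Let $H(y)$ be the probability that a random walk from $y$ reaches $\Sigma$ before the sink. We show that the activity is close to the clock on $\Sigma$, and then that the remaining discrepancy rarely penetrates to $b$.

***Random walk estimates.*** We have $G=\int_0^\infty e^{-s\Delta}ds$. The kernel of $e^{-s\Delta}$ is a product of one-dimensional kernels $p_s(a,y)$, which we extend oddly and periodically in $a$. Put $S_s(a)=\sum_yp_s(a,y)$ and $\chi_s=e^{-cs/L^2}$. The method of images and the sine series give the standard bounds, for $j=0,1,2$,
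$$|\nabla^jS_s|\le Cs^{-j/2}\chi_s,\qquad \|\nabla_a^jp_s(a,\cdot)\|_2\le Cs^{-1/4-j/2}\chi_s,\qquad \|\nabla e^{-s\Delta}f\|_1\le Cs^{-1/2}\|f\|_1. \tag{6}$$
Since $S_s$ and $p_s$ vanish at $a=0$, the bounds with $j=0$ improve by a factor $\min(1,|a|/\sqrt s)$. It also follows that $|S_s(a)-aS_s(1)|\le Ca^2\chi_s/s$ and $p_s\le Cs^{-1/2}\chi_s$. Now
$$g(y)=\int_0^\infty\prod_iS_s(y_i)\,ds,\qquad G\mathbf 1_D(y)\le\int_0^\infty\min(1,CR^2/s)\prod_iS_{s/2}(y_i)\,ds.$$
Split these integrals at $s=R^2$. For $s\ge R^2$ and $y\in\Sigma$, the integrand of $g(y)-g(b)h(y)$ is $O(R^2\chi_s/s)$ at a flat wall and $O(R^3s^{-3/2})$ at the corner. At a flat wall this gives
$$c_\alpha L\le g(b)\le CL,\qquad G\mathbf 1_D(b)\le CR,\qquad \max_\Sigma|g-g(b)h|\le CR^2\ln(L/R). \tag{7}$$
The upper bound on $g$ holds at every boundary site. The lower bound follows from $g\ge G\psi\ge cL^2\psi$, where $\psi(y)=\prod_i\sin(\pi y_i/(L+1))$. At the corner, for $\|z\|\le K$, we get
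$$G\mathbf 1_D(z)\le C_K\ln R,\qquad \max_\Sigma|g-g(b)h|\le CR^2\ln R. \tag{8}$$
In the same way $g(z)\le C_K\ln L$, and $G(x,x)\le C\ln L$ for all $x$.

On a half line, $S_s(1)=(\pi s)^{-1/2}(1+O(1/s))$. The far wall changes this by at most $1/(L+1)$. Hence $g(b)=(2/\pi)\ln L+O(1)$ at the corner, which gives the stated period.

Next put $r=R+1$, and consider, for the flat wall and the corner respectively,
$$\sum_{i<d}(y_i-b_i)^2+y_d\big(dr-(d-1)y_d\big),\qquad y_1^4-y_1^2+y_2^4-y_2^2+6y_1y_2(r^2-y_1y_2).$$
Both polynomials are discrete harmonic, and nonnegative on $D$ and its neighbors. On $\Sigma$ they are at least $R^2$ and $r^4-r^2$. Therefore
$$H(b)\le C/R\quad\text{(flat wall)},\qquad H(z)\le C_K/R^2\quad\text{(corner)}. \tag{9}$$

Lastly, at the corner, if $\rho=\|x\|\ge2r$ is large, then
$$\frac{G(x,y)}{h(y)}=\frac{G(x,z)}{h(z)}\big(1+O(r^2/\rho^2)\big)\qquad\text{for }\|y\|,\|z\|\le r. \tag{10}$$
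To see this, note that $G(x,\cdot)$ is harmonic inside $[0,\rho]^2$. It is the sum of two harmonic functions, each with nonnegative data on one far side. One of them is
$$\sum_{j=1}^{\rho-1}c_j\sin\frac{\pi jy_2}{\rho}\,\frac{\sinh\beta_jy_1}{\sinh\beta_j\rho},\qquad \sinh\frac{\beta_j}2=\sin\frac{\pi j}{2\rho}.$$
Here $j\le\beta_j\rho\le\pi j$, and nonnegativity of the data gives $|c_j|\le jc_1$. Expanding in $y$, the sum is $(\pi/\rho)^2h(y)[\lambda+O(c_1r^2/\rho^2)]$, where $\lambda$ does not depend on $y$ and, as $\rho\to\infty$,
$$\lambda\ge c_1\Big[\frac1{\sinh\pi}-\sum_{j\ge2}\frac{j^3}{\sinh\pi j}-o(1)\Big]\ge c_1\,[0.086-0.036-o(1)].$$
The other function is treated identically, and (10) follows.

***Fluctuations of the heights.*** Say that a random field $\zeta$ has *strength* $\sigma$ if $E\langle f,\zeta\rangle^2\le\sigma^2\|f\|_2^2$ for all $f$. For example, if $n$ is a batch of $\tau N$ random grains, then $n-\tau$ has strength $\sqrt\tau$.

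**Lemma 2.** *There are a deterministic field $\mu$, a random edge field $J$ with $|J|\le1/2$, and a random field $\zeta$ of strength $C$ with $|\zeta|\le C$, such that for all $f$,*
$$\langle f,\omega-\mu\rangle=\langle\nabla f,J\rangle+\langle f,\zeta\rangle.$$

*Proof.* We use the burning bijection [9] in the edge-ordered form of Cori and Le Borgne [14]. Counting cycles to compute moments of the total height goes back to earlier work, such as Ref. [15].

Give the edges independent uniform labels, and start with only the sink burnt. Repeatedly examine the edge of smallest label, among those not yet examined, that leads from a burnt vertex to an unburnt site $z$. Orient it toward $z$. When $2d-\eta(z)$ edges point to $z$, burn $z$ and put the last of them in a tree $\mathcal T$. Every site burns, because an unburnt remainder would be forbidden. Conversely, any spanning tree determines a recurrent $\eta$ by the same exploration. So $\mathcal T$ is a uniform spanning tree, independent of the labels.

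An edge $e\notin\mathcal T$ closes a cycle in $\mathcal T$. The fire enters this cycle at its vertex nearest the sink in $\mathcal T$ and advances along two arms. If $e$ has the largest label on the cycle, both arms burn before $e$ can be examined. Otherwise $e$ is examined, and it points into the arm containing the largest label.

Let $\mathcal A$ be the set of unexamined edges, and let $\bar f(e)$ be the mean of $f$ over the ends of $e$. Then
$$\langle f,2d-\eta\rangle=\sum_{e\notin\mathcal A}\bar f(e)+\tfrac12\sum_{e\notin\mathcal A}\big[f(\text{head of }e)-f(\text{tail of }e)\big].$$
The last term defines $-\langle\nabla f,J\rangle$. The centered field associated with $\mathcal A$, together with the centered fractional parts of $\omega$, defines $\zeta$. Splitting $f$ into positive and negative parts, it suffices to prove that for $F\ge0$ the sum $Y=\sum_{e\in\mathcal A}F(e)$ satisfies
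$$\operatorname{Var}Y\le(2d+1)\sum_eF(e)^2. \tag{11}$$

For a cycle $\gamma$ and $e\in\gamma$, let $p(\gamma)=P(\gamma\setminus e\subset\mathcal T)$. The trees in question correspond to the spanning trees of the graph with $\gamma$ contracted, so $p(\gamma)$ does not depend on $e$. An edge closes at most one cycle, so in any connected graph
$$\sum_{\gamma\ni e}p(\gamma)\le1. \tag{12}$$
Let $e_\gamma$ be the edge of $\gamma$ with the largest label, and call $\gamma$ active if $\gamma\setminus e_\gamma\subset\mathcal T$. Then $Y=\sum_{\gamma\text{ active}}F(e_\gamma)$. Given the labels, $\gamma$ is active with probability $p(\gamma)$.

Expand $EY^2$ over pairs of cycles. For disjoint edge sets $B,B'$ we have $P(B\cup B'\subset\mathcal T)\le P(B\subset\mathcal T)P(B'\subset\mathcal T)$ [16]. If two cycles share no edge, their top edges are independent. Such pairs therefore contribute at most $(EY)^2$.

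By $2FF'\le F^2+F'^2$, the remaining pairs contribute at most
$$E\sum_{\gamma\text{ active}}F(e_\gamma)^2(1+n_\gamma),$$
where $n_\gamma$ counts the other active cycles that share an edge with $\gamma$.

Fix the labels, condition on $\gamma$ being active, and contract $\gamma$. The tree becomes a uniform spanning tree of the contracted graph. Two paths in a tree intersect in a path, so each cycle counted by $n_\gamma$ meets $\gamma$ in a single path with distinct ends. These cycles become distinct active cycles, possibly loops, of the contracted graph. At least one end of each common path is not the sink. Each contracted cycle thus uses one of the at most $2d|\gamma|$ edges incident to the non-sink vertices of $\gamma$.

By (12) in the contracted graph, the conditional mean of $n_\gamma$ is at most $2d|\gamma|$. The remaining pairs therefore contribute at most
$$\sum_\gamma p(\gamma)\frac{1+2d|\gamma|}{|\gamma|}\sum_{e\in\gamma}F(e)^2,$$
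and (12) gives (11). ∎

Put $\phi(\omega)=G(\omega-\mu)$, so that $u^v=Gv+\phi(\omega)-\phi(a^v\omega)$. We write rms for root mean square.

**Lemma 3.** *For any field $\zeta$ of strength $\sigma$, the rms of $\max_\Sigma|G\zeta|$ is at most $C\sigma R\ln(L/R)$. The rms of $\max_\Sigma|\phi|$ is at most $CR\ln(L/R)$. For $d=3$ we also have $E\max_\Sigma|\phi|=o(L)$, uniformly in $b$ and $R$.*

*Proof.* Let $X=e^{-s\Delta}\zeta$. For $s\le1$, summing second moments shows that the rms of $\max_\Sigma|X|$ is at most $C\sigma R^{(d-1)/2}$.

For $s\ge1$, cover $\Sigma$ by $C(R/\ell)^{d-1}$ cubes of dimension $d-1$ and side $\ell=\min(R,\lceil\sqrt s\rceil)$. On each cube apply the one-dimensional inequality $\max|X|\le\ell^{-1}\sum|X|+\sum|\nabla X|$ in each direction. By (6), every coordinate contributes a factor $Cs^{-1/4}\chi_s$ to the rms. Coordinate $d$ contributes a further factor $\min(1,R/\sqrt s)$, whether or not it is differenced. Summing second moments over the cubes gives
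$$\operatorname{rms}\max_\Sigma|X|\le C\sigma(R/\ell)^{(d-1)/2}s^{-d/4}\min(1,R/\sqrt s)\,\chi_s. \tag{13}$$
Integration over $s$ proves the first claim.

The contribution of $J$ to $\phi(y)$ is bounded, using (6), by
$$\int_0^\infty\|\nabla e^{-s\Delta}\mathbf 1_y\|_1\,ds\le C\int_0^\infty s^{-1/2}S_{s/2}(y_d)\,ds. \tag{14}$$
On $\Sigma$ this is at most $CR\ln(L/R)$, which proves the second claim.

Now let $d=3$, so that (13) is at most $C\sigma Rs^{-5/4}$. The field $\zeta$ of Lemma 2 is bounded. Using $|X|\le C$ for $s\le R^{4/5}$, we see that its contribution is $O(R^{4/5})$.

For $J$ we use the following known result [17,18]. Along any exhaustion of $\mathbb Z^3$, the wired uniform spanning tree converges locally to a single one-ended tree, whose law is mixing and invariant under lattice symmetries. In such a tree, both ends of any lattice edge $e$ lie in a finite subtree cut off by one tree edge. This subtree and its labels determine $J(e)$, by the rule found in Lemma 2.

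Far from the boundary, $J$ therefore converges locally in law to a stationary ergodic field. Its mean is zero by reflection symmetry. By the ergodic theorem, the averages of $J$ over large fixed cubes are small in mean. Tiling $\Lambda$ by such cubes gives
$$E|\langle\nabla\psi_j,J\rangle|=o(L^2)$$
for each fixed mode $\psi_j(y)=\prod_i\sin(\pi j_iy_i/(L+1))$. Also $|\langle\nabla\psi_j,J\rangle|\le C|j|L^2$ always.

Fix $\beta>0$. The times $s\ge\beta L^2$ contribute to the $J$ part of $\phi$ at most
$$CL^{-1}\sum_je^{-c\beta|j|^2}|\langle\nabla\psi_j,J\rangle|,$$
uniformly in $y$. This has mean $o(L)$ by dominated convergence. As in (14), the earlier times contribute at most $C\sqrt\beta L$. Let $\beta\to0$. ∎

***Penetration of the discrepancy.*** The next lemma carries a bound on $\Sigma$ to the inside of $D$. It rests on the maximum principle for recurrent configurations, which is known (see, e.g., Ref. [19]) and whose short proof we include.

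**Lemma 4.** *Let $v$ be a random load independent of $\omega$, let $z\in D$, and let $M>0$. There are an event $B$ and a variable $Z\ge0$ such that $|u^v(z)|\le Z$ outside $B$, and*
$$P(B)\le P\big(\max_\Sigma|Gv|>M\big)+3P\big(\max_\Sigma|\phi|>M\big),$$
$$EZ=2E\,G(|v|\mathbf 1_D)(z)+6MH(z).$$

*Proof.* Suppose that a load $f$ is nonpositive on $D$ and that $u^f\le0$ on $\Sigma$. Then $u^f\le0$ on $D$. Otherwise, let $F$ be the set where $u^f$ takes its positive maximum over $D$. Since $u^f$ is integer valued, $\Delta u^f\ge2d-\deg_F$ on $F$. Hence $a^f\omega=\omega+f-\Delta u^f<\deg_F$ on $F$, making $F$ forbidden. Exchanging $\omega$ and $a^f\omega$ gives the same principle with all signs reversed.

The function $H$ is superharmonic, so $w=|v|\mathbf 1_D+3M\Delta H$ is nonnegative. On $\Sigma$ we have $Gw\ge3M$. Let $B$ be the event that one of
$$|Gv|,\qquad|\phi(\omega)|,\qquad|\phi(a^{v+w}\omega)|,\qquad|\phi(a^{v-w}\omega)|$$
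exceeds $M$ somewhere on $\Sigma$. Each of the three states is uniform, which gives the bound on $P(B)$.

Outside $B$, Eq. (1) gives $u^{v-w}\le0\le u^{v+w}$ on $\Sigma$. Since $v-w\le0\le v+w$ on $D$, these inequalities extend to $D$. Monotonicity gives $u^{v-w}\le u^v\le u^{v+w}$ everywhere. Take $Z=u^{v+w}(z)-u^{v-w}(z)$, whose mean is $2E\,Gw(z)$ by (2). ∎

By (2), $u^v(z)-V_z(\theta)$ equals $u^{v-\theta\Delta h}(z)$ evaluated at the uniform state $a^{\theta\Delta h}\omega$. We therefore apply Lemma 4 to $v-\theta\Delta h$. For a batch $n$ of $t=\tau N$ grains,
$$G\big(n-(t/T)\Delta h\big)=\tau\,\big(g-g(b)h\big)+G(n-\tau). \tag{15}$$
On $\Sigma$ the first term is controlled by (7) or (8), and the second by Lemma 3.

***Proof of Theorem 1.*** Take $R=\lceil\ln^3L\rceil$. Let $v=\pm n+I\mathbf 1_x$, where $\|x\|\ge\ln^4L$ and $\theta=IG(x,z)/h(z)\in[0,1]$. We claim that
$$P\big[u^v(z)\ne V_z(\theta\pm t/T)\big]\le C_K(1+t/T)\,\delta. \tag{16}$$
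We may assume $\tau\le1$, since otherwise the bound is trivial. Note that $\tau\ln R\le C(t/T)\delta$.

Choose $M=C_1(1+t/T)\delta R^2$ with $C_1$ large. By (8), (10) and (15), the deterministic part of $G(v-(\theta\pm t/T)\Delta h)$ is bounded on $\Sigma$ by
$$C\tau R^2\ln R+CR^2/\ln^2L\le M/2.$$
Lemma 3 and Chebyshev's inequality give $P(B)\le C(R\ln L/M)^2\le C/\ln^2L$. Equations (8) and (9) give $EZ\le C_K(1+t/T)\delta$. The discrepancy is an integer, so it is nonzero with probability at most $P(B)+EZ$. This proves (16), and the case $I=0$ is (4).

A walk from $z$ to $x$ must cross $\Sigma$, so $G(x,z)\le H(z)G(x,x)\le C_K\ln^{-5}L$. We can therefore choose $I$ with $\theta\in[\epsilon/4,\epsilon/2]$. Applying (16) three times gives $P(\Gamma^c)\le C_Kk\delta$ in Lemma 1 with $\nu=\mathbf 1_x$, and (5) follows. The fraction of alarm time is at most $(2\epsilon T+1)g(z)/N\le C_K\epsilon$. ∎

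***Proof of Theorem 2.*** Constants may now depend on $k$ and $\alpha$. Let $v=n-n'$, where the batches contain $t,t'\le(k+1)T$ grains. By (7), both have density $O(1/L)$. For a small fixed $\rho$, take
$$R=\lfloor\rho L\rfloor,\qquad M=C_1R\rho\ln(1/\rho).$$
For large $C_1$, the deterministic terms in (15) total at most $M/2$ on $\Sigma$. By Lemma 3, the maxima of the random terms and of $|\phi|$ have mean $o(L)$, so $P(B)\to0$. By (7) and (9), $EZ\le C\rho\ln(1/\rho)$. Letting $L\to\infty$ and then $\rho\to0$ gives
$$P\big[u^{n-n'}(b)\ne V_b((t-t')/T)\big]\to0,$$
uniformly in $b,t,t'$.

Taking $t'=0$ proves the first statement. Lemma 1, with $\nu$ uniform and $I=\lfloor\epsilon T/2\rfloor$, shows that the fraction of slips missed tends to zero. The fraction of alarm time is at most $2\epsilon+1/T$.

On average one grain leaves the pile per step. There are $O(\alpha L^2)$ surface sites within $\alpha L$ of an edge, and each slips at rate $O(L^{-2})$, with absolute constants. They carry a fraction $O(\alpha)$ of the outflow, which proves the last statement. ∎

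***Proof of Theorem 3.*** Fix a large $Q$, and let $L$ be large compared with it. Constants may depend on $\alpha$ but not on $Q$. Put $p=1/T$ and
$$t=\lfloor QT\rfloor,\qquad R=\lfloor L/Q\rfloor,\qquad M=Q^{1/3}R\ln Q.$$
Then $\tau\le CQ/L$. The maxima on $\Sigma$ of $|\phi|$ and of both terms in (15) have rms at most $CR\ln Q$. Lemma 4, with (7) and (9), gives $P(B)\le CQ^{-2/3}$ and $EZ\le CQ^{1/3}\ln Q$.

Write $A_t=A_t(b)$ and $\xi_t=\xi_t(b)$. The variable $A_t-pt$ has mean zero. It is always at least $-Q$, and by (3) it is at least $-1-Z$ outside $B$. Hence
$$E|A_t-pt|\le2\big(1+EZ+QP(B)\big)\le CQ^{1/3}\ln Q. \tag{17}$$
Independent slips would give a deviation of order $\sqrt Q$. We now turn this difference into a forecast.

Let $f_s(a)=E|a+\mathrm{Bin}(t-s,p)-pt|$, so that $f_0(0)\ge c\sqrt Q$. Since $\xi_s\in\{0,1\}$, telescoping gives
$$E|A_t-pt|-f_0(0)=\sum_{s=0}^{t-1}E\Big[(\xi_{s+1}-p)\big(f_{s+1}(A_s+1)-f_{s+1}(A_s)\big)\Big].$$
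Each $f_{s+1}$ is convex, with increments in $[-1,1]$ that equal $1$ for large arguments. Its increment at $a\ge0$ is therefore $1-\sum_{y\ge0}w_y\mathbf 1\{a\le y\}$, where $w_y\ge0$ and $\sum_yw_y\le2$.

The height of the quiescence rule above the diagonal is
$$e(s,y)=P(A_s\le y\mid\xi_{s+1}=1)-P(A_s\le y).$$
Since $E\xi_{s+1}=p$, the term with index $s$ in the sum equals $-p\sum_yw_ye(s,y)$. Thus
$$c\sqrt Q-CQ^{1/3}\ln Q\le2Q\max_{s,y}e(s,y).$$
For a sufficiently large fixed $Q$, the left side is positive and independent of $L$. ∎

The same estimates show why a forecast of the total activity can miss this regularity. Let $d=2$, and let $X$ be the total number of topplings in a block of $w$ steps. By (1),
$$X=\langle g,n\rangle+\langle g,\omega-\mu\rangle-\langle g,a^n\omega-\mu\rangle.$$
We have $EX\ge cwL^2$, $g\le CL^2$, and $\|g\|_2+\|\nabla g\|_1\le CL^3$. Lemma 2 then gives
$$E|X-EX|/EX\le C\big(L/w+w^{-1/2}\big).$$
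Consider any system-wide alarm that is switched only between blocks, even one that knows every height. The fraction of the total slip that it captures differs from its fraction of alarm time by at most this amount. Such alarms have no skill when $w\gg L$, although the longest ruptures can be forecast with alarms lasting nearly $L^2$ steps.

Several questions remain open. Our error bound at the corner decreases only logarithmically, so it gives no useful numerical guarantee for the $32\times32$ system of Ref. [3]. We do not know whether prediction along the sides of the square can be made ideal. The proofs use the Abelian property, and so do not cover the other three models of Ref. [3]. They do support that paper's conclusion that spatial information matters: in the BTW model, the slip times of a few well chosen sites suffice to predict the longest ruptures with vanishing error.

## References

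[1] P. Bak, C. Tang, K. Wiesenfeld, *Phys. Rev. Lett.* **59**, 381 (1987).

[2] R. Geller, D. Jackson, Y. Kagan, F. Mulargia, *Science* **275**, 1616 (1997).

[3] S. Pepke, J. Carlson, *Phys. Rev. E* **50**, 236 (1994); arXiv:cond-mat/9312055.

[4] A. Garber, S. Hallerberg, H. Kantz, *Phys. Rev. E* **80**, 026124 (2009).

[5] D. Sapozhnikov, A. Shapoval, M. Shnirman, "Comparing prediction efficiency in the BTW and Manna sandpiles," *Sci. Rep.* **14** (2024).

[6] K. Orzechowski, J. Sienkiewicz, P. Fronczak, arXiv:2611.19014 (2026).

[7] D. Shah, "Prediction of large events in directed sandpiles," arXiv:2508.01182 (2025).

[8] D. Dhar, *Phys. Rev. Lett.* **64**, 1613 (1990).

[9] S. Majumdar, D. Dhar, *Physica A* **185**, 129 (1992).

[10] A. Gabrielov, *Physica A* **195**, 253 (1993).

[11] M. Lang, M. Shkolnikov, *Proc. Natl. Acad. Sci. USA* **116**, 2821 (2019); arXiv:1806.10823.

[12] G. Molchan, *Tectonophysics* **193**, 267 (1991).

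[13] D. Jerison, L. Levine, J. Pike, *Trans. Amer. Math. Soc.* **372**, 8307 (2019); arXiv:1511.00666.

[14] R. Cori, Y. Le Borgne, *Adv. Appl. Math.* **30**, 44 (2003).

[15] A. Kassel, D. Wilson, *Amer. Math. Monthly* **123**, 19 (2016); arXiv:1402.4169.

[16] This is Fischer's determinant inequality applied to the transfer current theorem of R. Burton, R. Pemantle, *Ann. Probab.* **21**, 1329 (1993).

[17] R. Pemantle, *Ann. Probab.* **19**, 1559 (1991).

[18] I. Benjamini, R. Lyons, Y. Peres, O. Schramm, *Ann. Probab.* **29**, 1 (2001).

[19] A. Bou-Rabee, "Convergence of the random Abelian sandpile," *Ann. Probab.* **49** (2021); arXiv:1909.07849.
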